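\documentclass{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\numberwithin{equation}{section}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bp}{\boldsymbol{p}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Proba}{{\mathbb P}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\card}{\operatorname{card}}
\newcommand{\cyl}{\operatorname{cyl}}
\newcommand{\prof}{\operatorname{pr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
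\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Question}{Question}
\newtheorem{Conjecture}{Conjecture}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\title[Random link diagrams with prescribed faces]
{The number of components of a random link diagram with prescribed faces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider four-valent maps on a closed oriented surface with a prescribed collection of non-quadrilateral faces and with at most $N$ vertices. Such a map is the projection of a link. Assuming that the link is not forced to split into two families of curves with no crossings inside a family, we prove that its number of components has a limit law as $N\to+\infty$. We identify this law, and we show that knots occur with positive probability. For example, a random octahedrite is the projection of a knot with asymptotic probability $23039016/(115\pi^{12})\approx 0.2168$.

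As a consequence, we determine in every genus which collections of non-quadrilateral faces can be cut out by a single closed curve. For maps made of triangles, quadrilaterals and hexagons we prove a central limit theorem as the number of non-quadrilateral faces grows.

The proofs rest on the fact that the imaginary parts of the periods of a double cover are coordinates on a stratum of quartic differentials, and that these coordinates respect the integer lattices.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statements of main results}
\label{s:intro}

A \emph{shadow} of genus $h$ is a connected four-valent graph $D$ embedded in a closed oriented surface of genus $h$ so that all faces are discs. Loops and multiple edges are allowed, and shadows are considered up to orientation-preserving homeomorphisms. Going straight ahead at every vertex, we split the edges into closed curves called \emph{central circuits}. Their number $c(D)$ is the number of components of any link projecting to $D$. Thus $D$ is a knot projection exactly when $c(D)=1$. Our subject is the law of $c(D)$ for a random shadow. We begin with two cases in which it reduces to classical facts.
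\medskip

\noindent\textbf{Greatest common divisor of two random integers.}
Take the right isosceles triangle with vertices $0$, $a+bi$ and $i(a+bi)$, where $a,b\in\Z$. The rotations by $\pi$, $\pi/2$ and $\pi/2$ about these vertices generate a group which preserves the square grid. The quotient of the dual grid is a planar shadow with two monogons and one bigon, all other faces being quadrilaterals. It has $\gcd(a,b)$ central circuits. Hence a large random member of this family is a knot projection with asymptotic probability $6/\pi^2$.
\medskip

\noindent\textbf{Loops of a random matching.}
Take $N$ crosses and match their $4N$ ends uniformly at random. The central circuits are the loops in the union of a fixed perfect matching and a random one. Their number is asymptotically normal with mean and variance $\frac12\log N$, and there is a single loop with probability equivalent to $\sqrt{\pi/(8N)}$. In this model the genus is not controlled.

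Fixing the genus changes the picture. A uniform planar shadow contains any given local pattern, such as a small circuit, with probability exponentially close to one~\cite{BGR}. Knot projections are then exponentially rare, and their asymptotic enumeration is conjectural~\cite{SZ}.
\medskip

\noindent\textbf{Shadows with prescribed faces.}
Let $p_j$ be the number of faces with $j$ sides. Euler's formula reads
\begin{equation}
\label{eq:Euler}
\sum_{j\ge1}(4-j)\,p_j=8-8h
\end{equation}
and does not involve $p_4$. We fix the genus $h$ and a \emph{face vector} $\bp=(p_j)_{j\ne4}$ satisfying~\eqref{eq:Euler}, and we let the number of quadrilaterals grow.

The most studied examples are the \emph{octahedrites}, which are planar shadows with eight triangles and any number of quadrilaterals. More generally, an \emph{$i$-hedrite} is a planar shadow whose faces have two, three or four sides and for which $p_2+p_3=i$. These are the four-valent analogues of fullerenes. M.~Deza, M.~Dutour Sikiri\'c and M.~Shtogrin investigated their central circuits and tabulated the associated knots and links~\cite{DS,DDS,DuD}. To our knowledge, it was not known even for octahedrites whether the proportion of knots stays away from zero.

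\begin{Question}
\label{q:law}
How many central circuits does a large random shadow with a prescribed face vector have? How often is it a knot projection?
\end{Question}

The corresponding existence problem belongs to the circle of Eberhard-type theorems. The face vectors of four-valent maps were studied by B.~Gr\"unbaum for the sphere~\cite{Gr}, and by D.~Barnette, E.~Jucovi\v{c} and M.~Trenkler for the other orientable surfaces~\cite{BJT,JT}. D.~Jeong~\cite{Je} proved that on the sphere, when $p_1=p_2=0$, one can also require a single central circuit. In higher genus, curves with a small number of faces of equal size are constructed in~\cite{GGH}.

\begin{Question}
\label{q:existence}
Which face vectors are realized in genus $h$ by a single closed curve?
\end{Question}

There is one evident obstruction. Suppose that the central circuits can be painted in two colours so that the two strands at every vertex have different colours. Then $c(D)\ge2$. We call a shadow \emph{primitive} if it admits no such colouring. The colours would alternate along the boundary of each face, so a shadow having a face with an odd number of sides is always primitive.

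We call a pair $(h,\bp)$ satisfying~\eqref{eq:Euler} \emph{exceptional} in the following three cases:
\begin{itemize}
\item $h=0$ and $p_j=0$ for all odd $j$;
\item $h=1$ and $\bp=0$;
\item $h=1$, $p_3=p_5=1$, and the other entries of $\bp$ vanish.
\end{itemize}
Denote by $\cS_{h,\bp}(N)$ the finite set of primitive shadows of genus $h$ with face vector $\bp$ and with at most $N$ vertices. Put
\[
d=2h-2+\sum_{j\ne4}p_j\,.
\]

We record somewhat more than $c(D)$. A \emph{railroad} is a closed chain of quadrilateral faces, each attached to its two neighbours along opposite edges. The two sides of a railroad are central circuits, which we call parallel. The classes of the equivalence relation generated in this way are called \emph{bundles}. A shadow with no railroads is \emph{irreducible}. Let $K(D)$ be the number of bundles. Suppose that the $i$-th bundle consists of $m_i$ circuits and contains a fraction $\alpha_i$ of all edges. The \emph{profile} of $D$ is the unordered collection
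\[
\prof(D)=\{(m_1,\alpha_1),\dots,(m_K,\alpha_K)\}\,.
\]
It is a point of the space $\cP=\bigsqcup_{K\ge1}(\N^K\times\Delta_K)/S_K$, where $\Delta_K\subset\R^K$ is the closed standard simplex. Clearly $c(D)=m_1+\dots+m_K$.

\begin{Theorem}
\label{th:law}
Let $(h,\bp)$ satisfy~\eqref{eq:Euler} and be non-exceptional. The following holds as $N\to+\infty$.
\begin{itemize}
\item[(a)] The profile of a uniform element of $\cS_{h,\bp}(N)$ converges in distribution to a probability measure $\Proba_{h,\bp}$ on $\cP$.
\item[(b)] We have $\Proba_{h,\bp}(c=r)>0$ for every integer $r\ge1$.
\item[(c)] The number of knot projections in $\cS_{h,\bp}(N)$ is equivalent to a positive constant times $N^d$.
\end{itemize}
\end{Theorem}

This also answers Question~\ref{q:existence}. Recall that a map is \emph{polyhedral} if its closed faces are embedded polygons and any two of them meet in a single edge, in a single vertex, or not at all.

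\begin{Corollary}
\label{cor:Eberhard}
A pair $(h,\bp)$ satisfying~\eqref{eq:Euler} is realized by a shadow with one central circuit if and only if it is non-exceptional. If it is non-exceptional and $p_1=p_2=0$, then for every $r\ge1$ it is realized by infinitely many polyhedral shadows with exactly $r$ central circuits.
\end{Corollary}

\noindent\textbf{Explicit probabilities.}
For a large family of face vectors the limit law depends on two integers only. Denote by $\cQ_{g,s}$ the stratum of quadratic differentials of genus $g$ with $s$ simple poles and with simple zeros, and by $\Vol\cQ_{g,s}$ its Masur--Veech volume.

\begin{Theorem}
\label{th:explicit}
Let $(h,\bp)$ be as in Theorem~\ref{th:law}, and suppose that $p_j=0$ unless $j\in\{1,2,3,6\}$. Then $\Proba_{h,\bp}$ depends only on
\[
g=2h-1+\frac{p_1+p_3}{2}\qquad\text{and}\qquad s=p_1+2p_2\,.
\]
The asymptotic probability of a knot projection is
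\[
\Proba_{h,\bp}(c=1)=\frac{\cyl_1(g,s)}{\Vol\cQ_{g,s}}\,,
\]
where $\cyl_1(g,s)$ is the rational number~\eqref{eq:cyl}. For $i$-hedrites with $i=5,6,7,8$ this probability equals, respectively,
\[
\frac{280}{\pi^6}\,,\qquad
\frac{3480}{\pi^8}\,,\qquad
\frac{9230760}{337\,\pi^{10}}\,,\qquad
\frac{23039016}{115\,\pi^{12}}\,.
\]
\end{Theorem}

The case $i=4$ is exceptional and contains no knot projections.
\medskip

\noindent\textbf{Many triangles and hexagons.}
We now let the face vector grow. The limit $N\to+\infty$ is always taken first.

\begin{Theorem}
\label{th:large}
Consider pairs $(h,\bp)$ for which all non-quadrilateral faces are triangles or hexagons, and let $g=1+(p_3+2p_6)/4$ tend to infinity. Under $\Proba_{h,\bp}$ the following statements hold, uniformly in $h$.
\begin{itemize}
\item[(a)] For every fixed $r\ge1$,
\[
\Proba_{h,\bp}(c=r)\sim\sqrt{\frac{\pi}{24g}}\cdot
\frac{(\frac12\log g)^{r-1}}{(r-1)!}\,.
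\]
\item[(b)] The difference $c-K$ converges in distribution to $\sum_{m\ge2}(m-1)Y_m$, where the $Y_m$ are independent Poisson variables with means $\frac12\log\frac{m^2}{m^2-1}$. In particular, the probability of being irreducible tends to $1/\sqrt2$.
\item[(c)] The variable $\big(c-\frac12\log g\big)\big/\sqrt{\frac12\log g}$ converges in distribution to the standard normal law.
\end{itemize}
\end{Theorem}

On the sphere $g=p_6+3$. So these planar diagrams behave like the unconstrained random matching, with the number of hexagons playing the role of the number of crossings.
\medskip

\noindent\textbf{Approach: from quartic to quadratic differentials.}
The map dual to a shadow $D$ is a quadrangulation. Making each of its faces a unit square, we get a flat surface $X(D)$ carrying the quartic differential $dz^4$. A central circuit may return to a square at a right angle to itself, so there is no horizontal direction on $X(D)$. Such a direction does exist on a canonical double cover $\tilde X(D)$, which carries a quadratic differential.

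Suppose that the maximal horizontal cylinders of a square-tiled quadratic differential have heights $m_i$ and occupy fractions $\alpha_i$ of the area. We define its profile to be $\{(m_i,\alpha_i)\}\in\cP$. We will see that $D$ and $\tilde X(D)$ have the same profile. For a connected component $\cC$ of a stratum of quadratic differentials, denote by $\Proba_\cC$ the limit law of the profile of a uniform square-tiled surface in $\cC$ with at most $N$ squares; see Proposition~\ref{pr:quadratic}.

Let $\cX$ be a connected component of the stratum of primitive quartic differentials determined by $(h,\bp)$. The double covers of its elements lie in a single component $\cC(\cX)$ of a stratum of quadratic differentials. The covers $\tilde X(D)$ are very sparse there. They number about $N^d$, whereas $\cC(\cX)$ contains about $N^{2d}$ square-tiled surfaces of comparable area. Our main result says that their profiles are nevertheless typical.

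\begin{Theorem}
\label{th:transfer}
Let $D_N$ be uniformly distributed among the shadows $D\in\cS_{h,\bp}(N)$ with $X(D)\in\cX$. As $N\to+\infty$, the pair
\[
\big(N^{-1/2}X(D_N),\ \prof(D_N)\big)
\]
converges in distribution to a pair of independent random variables. The first is distributed according to the normalized Lebesgue measure on the set of surfaces of area at most one in $\cX$. The second has law $\Proba_{\cC(\cX)}$.
\end{Theorem}

Here $N^{-1/2}X$ is the surface $X$ with all lengths multiplied by $N^{-1/2}$. In particular, conditioning a shadow to be a knot projection has no effect on its macroscopic shape.
\medskip

\noindent\textbf{Relation to earlier work.}
The description of tilings with prescribed curvature as lattice points goes back to W.~Thurston~\cite{Th}. For their total count, with no reference to central circuits, see the papers of P.~Engel and P.~Smillie~\cite{ES} and of V.~Koziarz and D.-M.~Nguyen~\cite{KN}.

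The closest work is that of V.~Delecroix, \'E.~Goujard, P.~Zograf and A.~Zorich on meanders~\cite{DGZZ1,DGZZ4}. In our language it deals with non-primitive shadows, which are never knot projections. We use their equidistribution argument, which we repeat in Section~\ref{ss:quadratic}, and their observation that the horizontal structure of a surface depends on only half of its periods. Their argument relies on horizontal shears, and these do not act on quartic differentials. What takes their place here is Lemma~\ref{lm:graph}, which exhibits the locus of double covers as a graph over the relevant half of the periods, compatibly with the integer lattices. A half-dimensional family in a similar position was used by J.~Athreya, A.~Eskin and A.~Zorich to study right-angled billiards~\cite{AEZ}. Orbit closures of loci of canonical covers are studied in~\cite{AA}.

Once Theorem~\ref{th:transfer} is proved, the constants in Theorem~\ref{th:explicit} come from the volume formula of~\cite{DGZZ2}, and Theorem~\ref{th:large} is deduced from the large genus results of~\cite{Ag,DGZZ3}.
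\medskip

\noindent\textbf{Structure of the paper.}
Section~\ref{s:background} states the results that we quote. In Section~\ref{s:lattice} we identify shadows with lattice points and compare the two systems of coordinates. In Section~\ref{s:thin} we show that nearly degenerate surfaces are rare. Section~\ref{s:proofs} contains the proofs of the theorems. Section~\ref{s:numerics} gives numerical values and describes two problems that our method leaves open.

\section{Background material}
\label{s:background}

\subsection{Strata and period coordinates}
\label{ss:strata}
Let $k\in\{2,4\}$. All $k$-differentials below have finite area, that is, their poles have order less than $k$. The set $\Sigma$ of zeros and poles is non-empty and its points are not labelled. The differential is \emph{primitive} if the linear holonomy of its flat metric is the full group of $k$-th roots of unity. A point of order $a$ has cone angle $2\pi(a+k)/k$.

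\begin{Theorem}[{Q.~Gendron, G.~Tahar~\cite[Section~1]{GT}}]
\label{th:GT}
Let $a_1,\dots,a_n>-4$ be non-zero integers with sum $8h-8$. For $h=0$, a primitive quartic differential of genus $h$ with these orders exists if and only if some $a_i$ is odd. For $h\ge1$ it exists unless $h=1$ and the list of orders is empty or equal to $(1,-1)$. In these two cases it does not exist.
\end{Theorem}

A primitive $k$-differential on $X$ becomes the $k$-th power of an Abelian differential $\omega$ on a connected cyclic cover $\hat X\to X$ of degree $k$, unramified outside $\Sigma$. A generator $\tau$ of the deck group satisfies $\tau^*\omega=e^{2\pi i/k}\omega$. Let $\hat\Sigma$ be the full preimage of $\Sigma$. The class $[\omega]$ provides local orbifold coordinates on the stratum, with values in
\begin{equation}
\label{eq:W}
W=\ker\big(\tau^*-e^{2\pi i/k}\big)\subset H^1(\hat X,\hat\Sigma;\C)\,.
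\end{equation}
The complex dimension of $W$ is $2\operatorname{genus}(X)-2+\card\Sigma$; see~\cite[Section~2]{BCGGM}. We normalize the Lebesgue measure on $W$ by the lattice of classes with values in $\Z[i]$.

We use the following standard facts.
\begin{itemize}
\item In a given stratum, the surfaces of area at most one with no saddle connection shorter than $\epsilon$ form a compact set.
\item The order of the automorphism group is bounded on a stratum, and it is locally constant outside a closed set of measure zero.
\item The group $\mathrm{SL}(2,\R)$ acts ergodically on each level set of the area in a component of a stratum of quadratic differentials~\cite{Ma,Ve}. By Moore's theorem~\cite{Mo}, so does the single matrix $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$.
\item Each such component contains a surface consisting of one horizontal cylinder~\cite{La,Zo}.
\end{itemize}

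\subsection{Square-tiled surfaces with a single band}
\label{ss:band}
We write $\langle\tau_{a_1}\dots\tau_{a_n}\rangle_g$ for the intersection number of $\psi_1^{a_1}\cdots\psi_n^{a_n}$ on $\overline{\mathcal M}_{g,n}$. The volume formula of~\cite{DGZZ2} gives the frequency of each type of horizontal cylinder decomposition in $\cQ_{g,s}$. Applied to the stable graphs with one edge, it shows that the surfaces made of one cylinder of height one have frequency $\cyl_1(g,s)/\Vol\cQ_{g,s}$, where
\begin{multline}
\label{eq:cyl}
\cyl_1(g,s)=\frac{2^{g+1}(4g-4+s)!}{b!}
\Bigg(\sum_{a=0}^{b}\binom ba\langle\tau_a\tau_{b-a}\tau_0^s\rangle_{g-1}\\
+\frac1{24^g\,g!}\sum_{g'=0}^g\sum_{s'=0}^s
\binom g{g'}\binom s{s'}\binom b{3g'-2+s'}\Bigg)
\end{multline}
and $b=3g-4+s$; see also~\cite{DGZZ4}. The first sum is absent when $g=0$.

\subsection{Square-tiled surfaces of large genus}
\label{ss:large}
We write $\Proba_g$ for the limit law of the cylinder decomposition of a square-tiled surface in $\cQ_{g,0}$. As before, $K$ is the number of maximal horizontal cylinders and $m_1,\dots,m_K$ are their heights.

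\begin{Theorem}[{\cite[Section~1]{DGZZ3}}]
\label{th:DGZZ}
The following holds under $\Proba_g$ as $g\to+\infty$.
\begin{itemize}
\item[(i)] The union of the horizontal saddle connections is connected with probability tending to one.
\item[(ii)] The variable $\big(K-\frac12\log g\big)\big/\sqrt{\frac12\log g}$ is asymptotically standard normal.
\item[(iii)] For fixed $M$ we have $\Proba_g(\max_i m_i\le M)\to\sqrt{M/(M+1)}$.
\item[(iv)] For fixed $r$ we have
\[
\Proba_g(K=r)\sim\sqrt{\frac{\pi}{24g}}\cdot\frac{(\frac12\log g)^{r-1}}{(r-1)!}\,,
\qquad
\Proba_g\big(\max_i m_i=1\mid K=r\big)\to1\,.
\]
\end{itemize}
\end{Theorem}

We also need three ingredients of the proof of this theorem. Condition on the event in~(i) and on $K=l$, and number the cylinders at random. By the volume formula~\cite{DGZZ2}, the probability that the heights are $(m_1,\dots,m_l)$ is proportional to
\begin{equation}
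\label{eq:heights}
\sum_{a_1,a_1',\dots,a_l,a_l'}
\langle\tau_{a_1}\tau_{a_1'}\cdots\tau_{a_l}\tau_{a_l'}\rangle_{g-l}
\prod_{i=1}^l\frac{(2j_i-1)!}{a_i!\,a_i'!\;m_i^{2j_i}}\,,
\qquad j_i=a_i+a_i'+1\,.
\end{equation}
Only the terms with $j_1+\dots+j_l=3g-3$ contribute. Next, A.~Aggarwal~\cite{Ag} proved that
\begin{equation}
\label{eq:Aggarwal}
\langle\tau_{a_1}\cdots\tau_{a_n}\rangle_g
=\frac{(6g-5+2n)!!}{24^g\,g!\,\prod_i(2a_i+1)!!}\,\big(1+o(1)\big)
\end{equation}
as $g\to+\infty$, uniformly for $n=O(\log g)$ and $\sum a_i=3g-3+n$. Finally, by~\cite[Section~3.4]{DGZZ3}, uniformly for $1\le l\le\log n$ we have
\begin{equation}
\label{eq:Z}
Z_l(n):=\sum_{\substack{j_1+\dots+j_l=n\\ j_i\ge1}}\ \prod_{i=1}^l\frac{\zeta(2j_i)}{j_i}
=\frac{l\,(\log 2n)^{l-1}}{n}
\left(\frac1{\Gamma\big(1+\frac{l-1}{\log 2n}\big)}+o(1)\right).
\end{equation}

\section{Shadows as lattice points}
\label{s:lattice}

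\subsection{Central circuits and horizontal bands}
We draw a shadow $D$ on $X=X(D)$ as the union of the midlines of the squares. A face of $D$ with $j$ sides contains one vertex of the tiling. This vertex has cone angle $j\pi/2$ and is a point of order $j-4$ of $dz^4$.

The double cover $\tilde X=\tilde X(D)$ is built as follows. Take one square for each pair formed by a square of $X$ and one of its two midlines, and declare that midline horizontal. Glue two such squares along a side if the underlying squares of $X$ are glued along it and the chosen midlines are both parallel or both perpendicular to that side. The local differentials $dz^2$ then agree and define a quadratic differential on $\tilde X$.

The cover is disconnected exactly when one can choose a midline in every square consistently. Such a choice is the same as a colouring of the circuits as in Section~\ref{s:intro}. Hence $D$ is primitive if and only if its quartic differential is primitive. We assume this from now on.

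Then $\tilde X=\hat X/\tau^2$. The quadratic differential on $\tilde X$ is primitive, and its canonical cover is the same translation surface $(\hat X,\omega)$. A face with $j$ sides gives one point of order $j-2$ on $\tilde X$ if $j$ is odd, and two points of order $j/2-2$ if $j$ is even. For $j\ne4$ these orders are non-zero. Therefore the singular set of $\tilde X$ is exactly the preimage of $\Sigma$. By the Riemann--Hurwitz formula, the genus of $\tilde X$ is
\begin{equation}
\label{eq:genus}
g=2h-1+\frac12\sum_{j\ \mathrm{odd}}p_j\,.
\end{equation}

\begin{Lemma}
\label{lm:profile}
A primitive shadow $D$ and the square-tiled surface $\tilde X(D)$ have the same profile.
\end{Lemma}

\begin{proof}
The projection is a bijection from the horizontal midlines of the squares of $\tilde X$ to all midlines of the squares of $X$, and it respects straight continuation. So it matches the horizontal bands of $w$ squares with the central circuits of $w$ edges.

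A railroad is a closed straight path along sides of squares of $X$ which avoids $\Sigma$. It has a unique horizontal lift, and this lift is a regular closed leaf separating two bands of the same maximal cylinder. Conversely, each leaf of this kind projects to a railroad. Thus bundles correspond to maximal horizontal cylinders. The number of circuits in a bundle is the height of the cylinder, and the number of its edges is the area of the cylinder.
\end{proof}

\subsection{Comparison of coordinates}
The next lemma is standard. We include the proof because the exact choice of lattice matters below.

\begin{Lemma}
\label{lm:lattice}
Let $k\in\{2,4\}$. A primitive $k$-differential is glued from unit squares carrying $dz^k$ if and only if $[\omega]\in H^1(\hat X,\hat\Sigma;\Z[i])$. In this case the tiling is unique.
\end{Lemma}

\begin{proof}
In any tiling the singular points are vertices. This gives both the necessity and the uniqueness. Conversely, suppose that the relative periods lie in $\Z[i]$. Integrating $\omega$ from $\hat\Sigma$ defines a map $f\colon\hat X\to\C/\Z[i]$ which is ramified only over $0$, sends $\hat\Sigma$ to $0$, and satisfies $f\circ\tau=e^{2\pi i/k}f$. The preimage of the standard square is a $\tau$-invariant tiling of $\hat X$. The deck group acts freely outside $\hat\Sigma$, and in particular on the centres of the squares and on the midpoints of their sides. Hence the tiling descends to $X$.
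\end{proof}

Thus $D\mapsto X(D)$ is a bijection between primitive shadows of type $(h,\bp)$ and lattice points of a stratum of primitive quartic differentials. This stratum has complex dimension $d$. By Theorem~\ref{th:GT} it is non-empty exactly when $(h,\bp)$ is non-exceptional.

Let $X_0$ be any point of this stratum, not necessarily square-tiled, and let $\tilde X_0=\hat X_0/\tau^2$. Put
\[
V=\ker\big((\tau^*)^2+1\big)\subset H^1(\hat X_0,\hat\Sigma;\R),\qquad
\Lambda=V\cap H^1(\hat X_0,\hat\Sigma;\Z),\qquad J=\tau^*|_V\,.
\]
Then $J^2=-1$ and $J\Lambda=\Lambda$. By~\eqref{eq:W} and Lemma~\ref{lm:lattice} with $k=2$, quadratic differentials near $\tilde X_0$ have coordinates $x+iy$ with $x,y\in V$. In the cone over this chart the square-tiled surfaces are the points of $\Lambda+i\Lambda$.

\begin{Lemma}
\label{lm:graph}
The double covers of the quartic differentials near $X_0$ are the points $Jy+iy$, where $y$ ranges over an open subset of $V$. The vector $y$ is a local coordinate on the quartic stratum. In the cone over this chart the shadows are exactly the points $y\in\Lambda$.
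\end{Lemma}

\begin{proof}
The eigenspace~\eqref{eq:W} for $k=4$ is contained in $V\otimes\C$. The equation $J(x+iy)=i(x+iy)$ means that $x=Jy$ and $Jx=-y$. The second condition follows from the first one, since $J^2=-1$. Hence the eigenspace is $\{Jy+iy\mid y\in V\}$. Since $J\Lambda=\Lambda$, the class $Jy+iy$ takes values in $\Z[i]$ if and only if $y\in\Lambda$. Now apply Lemma~\ref{lm:lattice}.
\end{proof}

In particular $\dim_\R V=2d$. The coordinate $x$, which is constrained on the locus of double covers, has almost no influence on the profile.

\begin{Lemma}
\label{lm:affine}
For every $\eta>0$ there is a neighbourhood $U\subset V\otimes\C$ of the periods of $\tilde X_0$ with the following property. Let $R>0$, and let $x+iy$ and $x'+iy$ be two lattice points of $RU$. Then the maximal horizontal cylinders of the two surfaces are in a bijection which preserves heights and changes circumferences by factors between $e^{-\eta}$ and $e^{\eta}$.
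\end{Lemma}

\begin{proof}
Triangulate $\tilde X_0$ by saddle connections, and take $U$ so small that the triangulation persists. Map the first surface to the second one affinely on each triangle. The imaginary parts of the sides agree, so on each triangle the linear part of the map is $\left(\begin{smallmatrix}a&b\\0&1\end{smallmatrix}\right)$. If $U$ is small enough, then $e^{-\eta}\le a\le e^{\eta}$, and this does not depend on $R$. The resulting homeomorphism preserves the singular set, the horizontal foliation and its transverse measure, and it stretches horizontal segments by the factors $a$.
\end{proof}

\section{Contribution of surfaces with a short saddle connection}
\label{s:thin}

Strata are not compact, so counting in charts has to be supplemented by a bound near infinity.

\begin{Proposition}
\label{pr:thin}
Let $k\in\{2,4\}$, and consider a stratum of primitive $k$-differentials of complex dimension $e$. There is a constant $C$ such that, for all $N\ge1$ and $0<\epsilon\le1$, at most $C\epsilon^2N^e$ square-tiled surfaces in the stratum have area at most $N$ and a saddle connection of length at most $\epsilon\sqrt N$.
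\end{Proposition}

We use Delaunay triangulations, in the manner of H.~Masur and J.~Smillie~\cite{MS}. Such a triangulation of $(\hat X,\hat\Sigma)$ has vertex set $\hat\Sigma$. Each of its triangles is inscribed in a Euclidean disc whose interior is isometrically immersed in $\hat X\setminus\hat\Sigma$. A shortest saddle connection is always an edge.

\subsection{Long Delaunay edges}
Suppose that $\hat X$ has area at most $A$, and let $T$ be a Delaunay triangulation with $t$ triangles. We call an edge \emph{short} if its length is at most $22\sqrt A$, and \emph{long} otherwise.

\begin{Lemma}
\label{lm:long}
For every long edge there is a vector $v$, equal to a sum of periods of at most $t$ oriented short edges, with the following properties. We have $0<|v|\le\sqrt A$. The component of the long edge parallel to $v$ has length at most $|v|$, and its component orthogonal to $v$ has length at most $2A/|v|$.
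\end{Lemma}

\begin{proof}
We first describe an arbitrary triangle of $T$ with circumradius $R\ge10\sqrt A$. Let $B\subset\C$ be its open circumscribed disc, centred at $0$, and let $f\colon\overline B\to\hat X$ be the associated map. The concentric disc of radius $\sqrt A$ has area greater than $A$, so $f$ identifies two of its points. Two maps of a connected domain which are translations in flat charts coincide as soon as they agree at one point. Hence the difference of the two identified points is a period of $f$. Rotate the coordinate so that this period is real.

The real diameter of $B$ is then mapped onto a simple closed geodesic $\gamma$, of some length $w<2\sqrt A$. We have $f(u+w)=f(u)$ whenever $u$ and $u+w$ lie in $B$. So $f$ extends periodically to the strip
\[
|\Im u|<R_1:=\sqrt{R^2-w^2/4}\,,
\]
and the image of this strip misses $\hat\Sigma$. The extension is injective modulo $w$. Indeed, a further real period would contradict the definition of $w$. A non-real period would make the image a closed torus missing $\hat\Sigma$, which is impossible. Comparing areas, we get $2R_1w\le A$, and therefore
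\begin{equation}
\label{eq:w}
w\le A/R\le\sqrt A/10\,.
\end{equation}

A vertex $u\in\partial B$ of the triangle is sent to $\hat\Sigma$. Hence neither $u+w$ nor $u-w$ lies in $B$, which gives $|\Re u|\le w/2$. The three vertices thus lie on two small arcs, at the top and at the bottom of $\partial B$. Two of them lie on the same arc. Consequently, \emph{a triangle with circumradius at least $10\sqrt A$ has a side of length at most $\sqrt A/10$.}

Now apply this description to a triangle adjacent to the given long edge. Here $R>11\sqrt A$, and so $R_1>10\sqrt A$. Let $v$ be the period of $\gamma$. The edge has component at most $w=|v|$ along $v$. By~\eqref{eq:w} its other component is at most $2R\le2A/w$.

It remains to express $v$ through short edges. All points of $\gamma$ are at distance at least $R_1$ from $\hat\Sigma$. Every point of a triangle lies within one circumradius of some vertex, so each triangle meeting $\gamma$ has circumradius greater than $10\sqrt A$. Such a triangle has a side of length at most $\sqrt A/10$. This side misses $\gamma$, so $\gamma$ crosses the other two. The triangles meeting $\gamma$, glued along the sides meeting $\gamma$, therefore form an annulus. The curve $\gamma$ runs around this annulus without turning back, and it does so once because it is simple. Hence $v$ is the period of a boundary component of the annulus, which consists of at most $t$ short edges.
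\end{proof}

\subsection{Count of lattice points}

\begin{proof}[Proof of Proposition~\ref{pr:thin}]
Put $A=kN$. The Delaunay decomposition of $\hat X$ into convex polygons is $\tau$-invariant. The deck group permutes the polygons freely, since it acts freely outside $\hat\Sigma$. So the decomposition can be refined to a $\tau$-invariant Delaunay triangulation $T$. The number of triangles depends only on the stratum. Hence there are finitely many combinatorial possibilities for $T$ together with the action of $\tau$, the set of short edges, and a distinguished shortest edge. Fix one of them.

The surface is determined by the point $[\omega]$ of the $e$-dimensional space $W$. The oriented edges of $T$ define linear forms which span $W^*$ and which take values in $\Z[i]$ at $[\omega]$. We choose a basis of $W^*$ among them in three stages. We start with the shortest edge, extend it to a basis of the span of the short edges, and complete it by long edges.

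The first coordinate is a non-zero Gaussian integer of modulus at most $\epsilon\sqrt N$, so it takes $O(\epsilon^2N)$ values. Each of the other short coordinates takes $O(N)$ values. Together they determine the periods of all short edges.

For each long coordinate there is then a bounded number of possibilities for the vector $v$ of Lemma~\ref{lm:long}. Given $v$, the coordinate lies in a known rectangle with sides $2|v|$ and $4A/|v|$. Both sides are at least one, because $v$ is a non-zero Gaussian integer and $|v|\le\sqrt A$. So the rectangle contains $O(A)=O(N)$ lattice points. Multiplying the $e$ bounds proves the claim.
\end{proof}

Let $\cX$ be a connected component of a stratum as in Proposition~\ref{pr:thin}. Denote by $\nu_\cX$ the Lebesgue measure on the orbifold $\cX$ restricted to surfaces of area at most one. For real $N\ge1$ put
\begin{equation}
\label{eq:nu}
\nu_{\cX,N}=\frac1{N^e}\sum_{X}\frac1{|\Aut X|}\,\delta_{N^{-1/2}X}\,,
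\end{equation}
where $X$ runs over the square-tiled surfaces of area at most $N$ in $\cX$.

\begin{Corollary}
\label{cor:weak}
The measure $\nu_\cX$ is finite, and $\nu_{\cX,N}\to\nu_\cX$ weakly, that is, against all bounded continuous functions.
\end{Corollary}

\begin{proof}
By Lemma~\ref{lm:lattice}, in an orbifold chart $\nu_{\cX,N}$ is the normalized counting measure of a lattice whose mesh tends to zero. The locus of area one has measure zero. This gives convergence against compactly supported functions. By Proposition~\ref{pr:thin} and the compactness statement in Section~\ref{ss:strata}, the measures $\nu_{\cX,N}$ have mass at most $C\epsilon^2$ outside a compact set depending only on $\epsilon$. Both claims follow.
\end{proof}

\section{Proofs}
\label{s:proofs}

For a bounded continuous function $F$ on $\cP$, we denote by $\nu^F_{\cX,N}$ the measure~\eqref{eq:nu} with each term multiplied by the value of $F$ at the profile of $X$. We have $|\nu^F_{\cX,N}|\le\|F\|_\infty\,\nu_{\cX,N}$. By Corollary~\ref{cor:weak}, these measures form a relatively compact family as $N\to+\infty$, and every limit point has the form $\phi\,\nu_\cX$ with a bounded density $\phi$. We determine $\phi$ first for quadratic and then for quartic differentials.

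\subsection{Equidistribution in a quadratic stratum}
\label{ss:quadratic}
The following statement is a version of the equidistribution theorem of~\cite{DGZZ1} which also keeps track of the areas of the cylinders. The proof is the one from that paper.

\begin{Proposition}
\label{pr:quadratic}
Let $\cC$ be a connected component of a stratum of primitive quadratic differentials. There is a probability measure $\Proba_\cC$ on $\cP$ such that
\[
\nu^F_{\cC,N}\longrightarrow\E_\cC(F)\,\nu_\cC
\]
weakly for every bounded continuous $F$. For every $r\ge1$, the profile of a single cylinder of height $r$ has positive probability.
\end{Proposition}

\begin{proof}
Let $e=\dim_\C\cC$. The \emph{cylinder diagram} of a horizontally periodic surface is the ribbon graph of its horizontal saddle connections together with the pairing of its boundary components. Finitely many diagrams occur in $\cC$. Fix one, with $K$ cylinders.

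The vector $\ell$ of lengths of saddle connections ranges over a relatively open rational polyhedral cone, and the circumferences $w_i(\ell)$ are integral linear forms. Varying $\ell$ and the $K$ twists keeps the imaginary parts of the periods fixed. Conversely, by the proof of Lemma~\ref{lm:affine}, every small variation of the real parts is of this kind. Hence the cone has dimension $e-K$.

A square-tiled surface with this diagram is given by an integer point $\ell$, positive integer heights $m_i$, and one of the $\prod w_i(\ell)$ integer twist vectors. Counting surfaces with weight $1/|\Aut|$ amounts to counting these data and dividing by the order of the symmetry group of the diagram. For fixed heights, the expression
\begin{equation}
\label{eq:Riemann}
\frac1{N^e}\sum_{\ell\,:\ \sum m_iw_i(\ell)\le N}
w_1(\ell)\cdots w_K(\ell)\;F(\prof)
\end{equation}
is a Riemann sum over a bounded polytope. So it converges, and its limit is positive when $F=1$.

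Large heights contribute little. For given $\ell$ there are at most $\prod_i w_i\cdot(N/w_i)=N^K$ choices of twists and heights. If $m_i\ge M$, then $1\le w_i(\ell)\le N/M$, which leaves $O(N^{e-K}/M)$ choices of $\ell$. Thus there are $O(N^e/M)$ surfaces with some height at least $M$, uniformly in $N$.

It follows that the total mass of $\nu^F_{\cC,N}$ converges to $\E_\cC(F)\,\nu_\cC(\cC)$ for some probability measure $\Proba_\cC$. Since $\cC$ contains a one-cylinder diagram, the positivity in~\eqref{eq:Riemann} gives the last assertion.

Let $\phi\,\nu_\cC$ be a limit point of $\nu^F_{\cC,N}$. The shear $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ permutes the square-tiled surfaces and preserves their areas, automorphism groups and profiles. It also preserves $\nu_\cC$. So it preserves $\phi$, and by ergodicity $\phi$ is a function of the area. Applying the convergence of total masses with $aN$ in place of $N$, we get
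\[
\int_{\mathrm{area}\le a}\phi\,d\nu_\cC
=a^e\,\E_\cC(F)\,\nu_\cC(\cC)
=\E_\cC(F)\,\nu_\cC\{\mathrm{area}\le a\}
\]
for all $0<a\le1$. Hence $\phi=\E_\cC(F)$ almost everywhere.
\end{proof}

We use the proposition in the following local form, which is obtained by rescaling. Let $U$ be a bounded open set whose boundary has measure zero and whose closure lies in a period chart of $\cC$. Then
\begin{equation}
\label{eq:local}
\lim_{R\to+\infty}\frac1{R^{2e}}\sum_{z\in RU\cap(\Lambda+i\Lambda)}F\big(\prof(z)\big)
=\vol(U)\,\E_\cC(F)\,.
\end{equation}

\subsection{From $\cC(\cX)$ to $\cX$}

\begin{proof}[Proof of Theorem~\ref{th:transfer}]
Write $\cC=\cC(\cX)$; this component has dimension $e=2d$. Let $F$ be a continuous function on $\cP$ with compact support, and let $\phi\,\nu_\cX$ be a limit point of $\nu^F_{\cX,N}$.

Fix $\delta>0$ and a point $X_0\in\cX$ of area less than one, and use the coordinate $y\in V$ of Lemma~\ref{lm:graph}. The function $F$ is uniformly continuous. By Lemma~\ref{lm:affine} there is a ball $B\subset V$, centred at the coordinate of $X_0$, with the following properties. All points of $B$ have area less than one, the closure of $JB+iB$ lies in a period chart of $\cC$, and
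\begin{equation}
\label{eq:delta}
\big|F\big(\prof(Jy+iy)\big)-F\big(\prof(x+iy)\big)\big|\le\delta
\end{equation}
for all $R>0$, all $y\in\Lambda\cap RB$ and all $x\in\Lambda\cap R\,JB$.

Let $B'\subset B$ be a ball. Average~\eqref{eq:delta} over $x$ and sum over $y\in\Lambda\cap RB'$. We find that the two quantities
\[
\sum_{y\in\Lambda\cap RB'}F\big(\prof(Jy+iy)\big)
\qquad\text{and}\qquad
\frac{\displaystyle\sum_{z\in R(JB+iB')\cap(\Lambda+i\Lambda)}F\big(\prof(z)\big)}
{\card(\Lambda\cap R\,JB)}
\]
differ by at most $\delta\card(\Lambda\cap RB')$.

Take $R=\sqrt N$. By Lemmas~\ref{lm:profile} and~\ref{lm:graph}, the first quantity is $R^{2d}$ times the mass that $\nu^F_{\cX,N}$ gives to $B'$ in the chart. By~\eqref{eq:local}, the second quantity equals
\[
\frac{R^{4d}\big(\vol(JB)\vol(B')\,\E_\cC(F)+o(1)\big)}{R^{2d}\big(\vol(JB)+o(1)\big)}
=R^{2d}\big(\vol(B')\,\E_\cC(F)+o(1)\big)\,.
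\]
Hence the average of $\phi$ over any ball $B'\subset B$ is within $\delta$ of $\E_\cC(F)$. By the Lebesgue differentiation theorem, $|\phi-\E_\cC(F)|\le\delta$ almost everywhere on $B$. Since $X_0$ and $\delta$ are arbitrary, $\phi=\E_\cC(F)$ almost everywhere.

So the weighted counting measures of the pairs $\big(N^{-1/2}X(D),\prof(D)\big)$ converge to $\nu_\cX\otimes\Proba_\cC$ against compactly supported functions on $\cX\times\cP$. By Corollary~\ref{cor:weak} their total masses converge to the total mass of $\nu_\cX\otimes\Proba_\cC$. Therefore the convergence is weak.

Finally we remove the weights. The function $|\Aut X|$ is bounded on $\cX$, and it equals a constant $a_\cX$ outside a closed set of measure zero. Hence the unweighted counting measures, divided by $N^d$, converge weakly to $a_\cX\,\nu_\cX\otimes\Proba_\cC$. Dividing by the total mass completes the proof.
\end{proof}

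\subsection{Remaining proofs}

\begin{proof}[Proof of Theorem~\ref{th:law}]
By Theorem~\ref{th:GT} the stratum determined by $(h,\bp)$ is non-empty. It has finitely many connected components $\cX$. Put $b_\cX=a_\cX\,\nu_\cX(\cX)>0$. The previous proof gives
\[
\card\cS_{h,\bp}(N)\sim N^d\sum_\cX b_\cX\,,
\]
and it shows that the profile converges in distribution to
\begin{equation}
\label{eq:mixture}
\Proba_{h,\bp}=\frac{\sum_\cX b_\cX\,\Proba_{\cC(\cX)}}{\sum_\cX b_\cX}\,.
\end{equation}
The set $\{c=r\}$ is open and closed in $\cP$, so its probabilities converge. It contains the profile of a single cylinder of height $r$, so the limit is positive by Proposition~\ref{pr:quadratic}. All three assertions follow.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Eberhard}]
A shadow with one central circuit is primitive, so its type is non-exceptional by Theorem~\ref{th:GT}. The converse is contained in Theorem~\ref{th:law}.

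Suppose now that $p_1=p_2=0$. In view of Theorem~\ref{th:law}(b), it suffices to show that the proportion of polyhedral shadows in $\cS_{h,\bp}(N)$ tends to one. By Proposition~\ref{pr:thin}, for all but a proportion $O(\epsilon^2)$ of the shadows, the surface $N^{-1/2}X(D)$ lies in a compact set depending only on $\epsilon$. By compactness there is $\rho>0$ such that, on any surface from this set, every ball of radius $\rho$ lies in an embedded flat disc or in an embedded cone around one singular point.

Hence every ball of radius $\rho\sqrt N$ in $X(D)$ is a piece of the square grid on a cone formed by $j\ge3$ quadrants. In the dual of such a grid the faces are embedded polygons, and two faces meet in at most one edge or one vertex. Polyhedrality is a condition on balls of bounded radius, so $D$ is polyhedral when $N$ is large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:explicit}]
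On $\tilde X$ a monogon gives one simple pole and a bigon gives two. A triangle gives one simple zero and a hexagon gives two. By~\eqref{eq:genus} the covers lie in $\cQ_{g,s}$ with $g$ and $s$ as stated. This stratum is connected, so~\eqref{eq:mixture} reduces to $\Proba_{h,\bp}=\Proba_{\cQ_{g,s}}$. The event $c=1$ means that there is one cylinder and that it has height one. Its probability is given in Section~\ref{ss:band}. The four values are computed in Section~\ref{ss:values}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:large}]
The cover has $p_3+2p_6=4g-4$ simple zeros and no poles. So $\Proba_{h,\bp}$ is the law of the profile under $\Proba_g$, whatever the value of $h$.

For~(a), note that $c=r$ implies $K\le r$. By Theorem~\ref{th:DGZZ}(iv) we have $\Proba_g(K<r)=o\big(\Proba_g(K=r)\big)$, and given $K=r$ we have $c=r$ with probability tending to one. Hence $\Proba_g(c=r)\sim\Proba_g(K=r)$, as required.

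We turn to~(b). Put $n=3g-3$. By Theorem~\ref{th:DGZZ}(i) and~(ii), it suffices to prove the claim conditionally on the event in~(i) and on $K=l$, for an arbitrary sequence $l=(\frac12+o(1))\log n$. As in~\cite[Section~3.1]{DGZZ3}, we substitute~\eqref{eq:Aggarwal} into~\eqref{eq:heights} and use the identities
\[
a!\,(2a+1)!!=\frac{(2a+1)!}{2^a}\,,\qquad
\sum_{a+a'=j-1}\frac{(2j-1)!}{(2a+1)!\,(2a'+1)!}=\frac{2^{2j-2}}{j}\,.
\]
The resulting power of two depends only on $n$ and $l$. So the conditional probability of the heights $(m_1,\dots,m_l)$ is
\begin{equation}
\label{eq:conditional}
\frac{1+o(1)}{Z_l(n)}\sum_{j_1+\dots+j_l=n}\ \prod_{i=1}^l\frac{m_i^{-2j_i}}{j_i}\,,
\end{equation}
uniformly in the heights.

Fix integers $\mu_1,\dots,\mu_r\ge2$, not necessarily distinct. By~\eqref{eq:conditional}, the expected number of ordered $r$-tuples of distinct cylinders with these heights is
\begin{equation}
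\label{eq:moment}
\big(1+o(1)\big)\sum_{j_1,\dots,j_r\ge1}
\frac{l^{\,r}Z_{l-r}(n-|j|)}{Z_l(n)}\ \prod_{i=1}^r\frac{\mu_i^{-2j_i}}{j_i}\,,
\end{equation}
where $|j|=j_1+\dots+j_r$ and the terms with $|j|\ge n$ are zero.

By~\eqref{eq:Z}, the ratio $l^{\,r}Z_{l-r}(n-|j|)/Z_l(n)$ tends to $2^{-r}$ for each fixed $j$, and it is uniformly bounded for $|j|\le n/2$. For the remaining terms we use the trivial bounds $Z_l(n)\ge1/n$ and $Z_{l-r}(n')\le(2+2\log n)^l$ for $n'\le n$. They show that these terms contribute at most
\[
n^{r+1}\,l^{\,r}\,(2+2\log n)^l\,2^{-n}=o(1)\,.
\]
By dominated convergence, \eqref{eq:moment} tends to
\[
\prod_{i=1}^r\ \frac12\sum_{j\ge1}\frac{\mu_i^{-2j}}{j}
=\prod_{i=1}^r\ \frac12\log\frac{\mu_i^2}{\mu_i^2-1}\,.
\]
These are the joint factorial moments of the variables $Y_m$. Hence, for every $M$, the numbers of cylinders of heights $2,\dots,M$ converge jointly in distribution to $(Y_2,\dots,Y_M)$. This convergence also holds without the conditioning.

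By Theorem~\ref{th:DGZZ}(iii), the limiting probability of a height greater than $M$ tends to zero as $M\to+\infty$. Since $c-K=\sum_i(m_i-1)$, the convergence in~(b) follows. A shadow is irreducible exactly when $c=K$, and the probability of this event tends to $\prod_{m\ge2}(1-m^{-2})^{1/2}=1/\sqrt2$.

Finally, (b) shows that $c-K$ is bounded in probability. So~(c) follows from Theorem~\ref{th:DGZZ}(ii).
\end{proof}

\section{Numerical values and further conjectures}
\label{s:numerics}

\subsection{Numerical values}
\label{ss:values}
For $i$-hedrites with $5\le i\le8$ we have $(p_2,p_3)=(8-i,2i-8)$ and $(g,s)=(i-5,16-2i)$. Formula~\eqref{eq:cyl} requires the following intersection numbers:
\begin{align*}
\langle\tau_a\tau_{3-a}\tau_0^4\rangle_0&=1,\ 3,\ 3,\ 1
&&\text{for }a=0,\dots,3\,,\\
24\,\langle\tau_a\tau_{4-a}\tau_0^2\rangle_1&=1,\ 3,\ 4,\ 3,\ 1
&&\text{for }a=0,\dots,4\,,\\
5760\,\langle\tau_a\tau_{5-a}\rangle_2&=5,\ 15,\ 29,\ 29,\ 15,\ 5
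&&\text{for }a=0,\dots,5\,.
\end{align*}
It gives
\begin{align*}
\cyl_1(0,6)&=2\cdot70=140\,,&
\cyl_1(1,4)&=16\big(20+\tfrac74\big)=348\,,\\
\cyl_1(2,2)&=240\big(\tfrac{25}{12}+\tfrac7{192}\big)=\tfrac{2035}4\,,&
\cyl_1(3,0)&=5376\big(\tfrac{37}{288}+\tfrac5{13824}\big)=\tfrac{12467}{18}\,.
\end{align*}
The volumes in the table below are taken from~\cite{DGZZ2}.
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|c|c|c|cc}
i&(p_2,p_3)&(g,s)&\Vol\cQ_{g,s}&\multicolumn{2}{c}{\text{probability of a knot}}\\
\hline
5&(3,2)&(0,6)&\frac12\pi^6&\frac{280}{\pi^6}&0.2912\\
6&(2,4)&(1,4)&\frac1{10}\pi^8&\frac{3480}{\pi^8}&0.3668\\
7&(1,6)&(2,2)&\frac{337}{18144}\pi^{10}&\frac{9230760}{337\,\pi^{10}}&0.2925\\
8&(0,8)&(3,0)&\frac{115}{33264}\pi^{12}&\frac{23039016}{115\,\pi^{12}}&0.2168
\end{array}
\]

By~\cite{DGZZ2}, the frequencies of cylinder decompositions in $\cQ_{3,0}$ agree with M.~Mirzakhani's frequencies of multicurves~\cite{Mi}. So a random octahedrite is a knot projection with the same probability that a random integral multicurve on a closed surface of genus three is a simple closed curve of weight one.

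\begin{Remark}
The polynomial decay in Theorem~\ref{th:large}(a) depends on the kind of faces. Consider planar shadows with two triangles, $p_2$ bigons and $p_2-3$ hexagons. Here $g=0$ and $s=2p_2$. Formula~\eqref{eq:cyl} gives $\cyl_1(0,s)=2\binom{2s-4}{s-2}$, and $\Vol\cQ_{0,s}=2^{5-s}\pi^{2s-6}$ by~\cite{AEZ}. The probability of a knot is therefore $2^{s-4}\binom{2s-4}{s-2}\pi^{6-2s}$. It decays exponentially, at the rate $(8/\pi^2)^s$.
\end{Remark}

\subsection{Further conjectures}
Our theorems concern shadows with at most $N$ vertices. Prescribing the number of vertices exactly confines $y$ to a quadric in $V$, and our argument does not apply to so thin a set.

\begin{Conjecture}
The proportion of knot projections among octahedrites with exactly $N$ vertices is bounded away from zero for all sufficiently large $N$.
\end{Conjecture}

The three-valent analogue of a central circuit is a zigzag~\cite{DD}. The dual triangulation of a fullerene defines a differential of order six. Its zigzags are the horizontal bands on a triple cover of genus ten, which carries a quadratic differential with twelve zeros of order three. The stratum of this differential has dimension $30$, while the imaginary parts of the periods of the covers fill only a rational subspace of dimension $20$. Thus Lemma~\ref{lm:graph} has no analogue here, and we do not prove the following statement.

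\begin{Conjecture}
The proportion of fullerenes with a single zigzag, among all fullerenes with at most $N$ vertices, tends to a positive limit.
\end{Conjecture}

\end{document}
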